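\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Shift embedding, periodic points and ASD connections]
{Shift embedding, periodic points and the moduli space of ASD connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the embedding conjecture of Lindenstrauss and Tsukamoto with mean dimension
replaced by an invariant of Assouad type. Periodic points are allowed, no marker property
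is assumed, and the constant $1/2$ is optimal. As an application, the system of ASD
connections of bounded curvature on $\R\times S^3$ embeds in the shift on $([0,1]^D)^\Z$
whenever its energy density is less than $D/16$.
\end{abstract}

\maketitle

\section{Main results}

\subsection{The embedding problem}
A \textit{dynamical system} is a compact metrizable space $X$ with a homeomorphism $T$.
A continuous map $f:X\to[0,1]^D$ defines the equivariant sampling map
\[ I_f:X\to([0,1]^D)^\Z,\qquad x\mapsto (f(T^ix))_{i\in\Z}. \]
We ask when $I_f$ can be made injective. There are two classical obstructions. One is the
size of $P_k(X):=\{x\mid T^kx=x\}$. The other is the mean dimension $\dim(X:\Z)$ of
Gromov \cite{Gromov} and Lindenstrauss--Weiss \cite{LW}.
Lindenstrauss and Tsukamoto \cite{LT} conjectured that an embedding exists if
$\dim(X:\Z)<D/2$ and
\begin{equation}\label{eq:per}
 \dim P_k(X)<kD/2\quad\text{for all }k\geq1 .
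\end{equation}

After the first result of Lindenstrauss \cite{L}, this was proved for minimal systems by
Gutman--Tsukamoto \cite{GT2}, and for systems with the marker property by
Gutman--Qiao--Tsukamoto \cite{GQT}. The marker property excludes periodic points.
In the presence of periodic points, Gutman proved the conjecture for finite dimensional
systems \cite{G1}, and obtained a smaller constant under a local marker property \cite{G2}.

In general the conjecture is false. Dranishnikov and Levin \cite{DL} constructed a free
isometric action which embeds in no cubical shift (see also Meyerovitch \cite{Mey}).
Its entropy is zero, so passing to metric mean dimension does not repair the statement.
We show that a covering condition which is uniform in the scale does repair it.

\subsection{A dimension of Assouad type}
A continuous pseudo-metric $d$ on $X$ is \textit{generating} if for any $x\neq y$ there is
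$i$ with $d(T^ix,T^iy)>0$. For a finite interval $I\subset\Z$ we set
$d_I(x,y):=\max_{i\in I}d(T^ix,T^iy)$.

\begin{definition}\label{def:A}
We define $\dim_A(X,d)$ as the infimum of $a>0$ for which there are integers $p\geq1$,
$w\geq0$ and numbers $\theta,\delta_*\in(0,1)$ with the following property.
For every $0<\delta\leq\delta_*$, every set of $d_{[-w,p+w)}$-diameter $\leq\delta$ is a
union of at most $\theta^{-ap}$ sets of $d_{[0,p)}$-diameter $\leq\theta\delta$.
\end{definition}

Only one ratio $\theta$ is involved, and $\delta_*$ is chosen last. So for a space of
solutions of a differential equation the condition can be checked on the linearized
equation, as in Ma\~n\'e's estimate for attractors \cite{Mane}. A different mean version of
Assouad dimension is studied by Huo--\'Spiewak \cite{HS}.

\begin{theorem}\label{thm:main}
Let $d$ be a generating pseudo-metric on a dynamical system $X$. Suppose that
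$\dim_A(X,d)<D/2$ and that \eqref{eq:per} holds. Then $I_f$ is an embedding for a
comeager set of $f\in C(X,[0,1]^D)$.
\end{theorem}

For gauge theory we need a version for quotients. Theorem \ref{thm:main} is its case
$G=\{1\}$.

\begin{theorem}\label{thm:quot}
Let $d$ be a generating pseudo-metric on a dynamical system $\tilde X$. Let a compact Lie
group $G$ act continuously on $\tilde X$, commuting with $T$, so that
\[ d(gx,gy)=d(x,y),\qquad d(gx,x)\leq \mathrm{const}\cdot\mathrm{dist}_G(g,1) \]
for a bi-invariant Riemannian distance on $G$. Suppose that $\dim_A(\tilde X,d)<D/2$ and
that $X:=\tilde X/G$ satisfies \eqref{eq:per}. Then $I_f$ is an embedding for a comeager
set of $f\in C(X,[0,1]^D)$.
\end{theorem}

\subsection{The case of subshifts}
\begin{example}\label{ex:sub}
Let $K$ be a compact metric space and $X\subset K^\Z$ a closed shift-invariant set.
Put $d(x,y):=\mathrm{dist}(x_0,y_0)$. If the projection $\pi_p(X)\subset K^p$ has Assouad
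dimension $s$, then $\dim_A(X,d)\leq s/p$. (Take $w=0$ and $\theta$ small.)

For instance, let $X$ be a closed invariant subgroup of $((\R/\Z)^N)^\Z$. Then $\pi_p(X)$
is a compact Lie group, and $\dim\pi_p(X)/p\to\dim(X:\Z)$ because mean dimension equals
mean rank (Li--Liang \cite{LL}). Hence the original conjecture holds for these systems.
\end{example}

\begin{remark}
The constant $1/2$ cannot be increased. Let $K$ be the triod and $Z$ an aperiodic subshift
on a finite alphabet. The system $(K^k)^\Z\times Z$ has no periodic points, and
$\dim_A\leq k$ by Example \ref{ex:sub}. An embedding in $([0,1]^D)^\Z$ would give, for each
$\varepsilon>0$, continuous maps $K^{kn}\to\R^{Dn+O(1)}$ with fibers of diameter
$<\varepsilon$ in the sup-metric. By the triod obstruction of \cite{LT} this forces
$D\geq2k$ (cf. \cite[Proposition 4.2]{GT1}).
\end{remark}

\subsection{ASD connections and energy density}
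Let $Y:=\R\times S^3$ with the product metric, and fix $\kappa\geq0$. Let $\M_\kappa$ be the
space of gauge equivalence classes of anti-self-dual (ASD) $SU(2)$-connections $A$ on $Y$
whose curvature has pointwise operator norm $\leq\kappa$. It is compact in the topology of
$C^\infty$ convergence on compact sets, and $T$ acts by unit translation.
Write $Y_I:=I\times S^3$. The \textit{energy density} is
\begin{equation}\label{eq:rho}
 \rho(\kappa):=\lim_{L\to\infty}\frac1{8\pi^2L}\sup_{[A]\in\M_\kappa}
 \int_{Y_{[0,L]}}|F_A|^2 .
\end{equation}
This agrees with the definition of Matsuo--Tsukamoto \cite{MT}; see \cite[Section 2.2]{T}.

Tsukamoto \cite{T} proved that $\dim(\M_\kappa:\Z)=8\rho(\kappa)$ for all but countably many
$\kappa$. He also showed that, if $\rho(\kappa)<D/16$, the product of $\M_\kappa$ with an
aperiodic symbolic subshift embeds in $([0,1]^D)^\Z$. For $\M_\kappa$ itself this conclusion
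was left conditional on the Lindenstrauss--Tsukamoto conjecture \cite[Section 1.2]{T}.
The sharp theorems quoted above do not apply, since $\M_\kappa$ has periodic points and is
infinite dimensional for $\kappa>1$. We prove the statement unconditionally.

\begin{theorem}\label{thm:ASD}
If $\rho(\kappa)<D/16$, then $\M_\kappa$ embeds equivariantly in $([0,1]^D)^\Z$.
In particular, the Lindenstrauss--Tsukamoto conjecture holds for $\M_\kappa$ for all but
countably many $\kappa$.
\end{theorem}

The embedding comes from Baire's theorem, so it is not explicit.

\begin{problem}
Is there an analogue of Theorem \ref{thm:main} for $\Z^k$-actions?
Our argument in Section 2 uses the order of $\Z$.
\end{problem}

\subsection{Organization of the paper}
We take $f$ to be a random function of a long window of the orbit. Suppose that two orbit
segments contain $r$ different windows in total. Then $I_f(x)=I_f(y)$ imposes roughly
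$Dr/2$ or more independent conditions, while the pair has only about $r\dim_A$ parameters.
In Section 2 we prove the combinatorial form of the last statement. In Section 3 we make
both counts at many scales simultaneously. We prove Theorem \ref{thm:quot} in Section 4
and Theorem \ref{thm:ASD} in Section 5.

\section{Words with repeated windows}

Let $W,H\subset\Z$ be finite intervals and $\ell:=|W|$. We consider two \textit{strands}
$\nu=1,2$. A \textit{position} is a pair $(\nu,t)$ with $t\in H+W$. For $i\in H$, the
\textit{window} $[\nu,i]$ is the set of positions $\{\nu\}\times(i+W)$.
A pair of windows $[\nu,i]$, $[\nu',i']$ \textit{links} $(\nu,i+k)$ with $(\nu',i'+k)$ for
each $k\in W$.

A \textit{scheme} is a set $U$ of positions together with a list of pairs of windows, such
that every position is joined to $U$ by a chain of links coming from the list.
It has \textit{complexity} $\leq K$ if the list has at most $K$ pairs and $U$ is a union of
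at most $K$ intervals. The following lemma uses a parsing of the kind introduced by Ziv and
Lempel \cite{ZL}.

\begin{lemma}\label{lem:word}
Let $\sim$ be an equivalence relation on the windows, with $r$ classes. There is a scheme of
complexity $\leq10(|H|/\ell+1)$ which lists only equivalent pairs and has $|U|\leq r+2\ell$.
Moreover we can arrange the following.

\noindent
(a) If each strand has two different equivalent windows, then $|U|\leq r$.

\noindent
(b) If $H=[s,t]$ with $s<t$, and $[1,i]\sim[2,i]$ holds exactly for $i=s,t$, then
$|U|\leq r+\max(0,\ell-(t-s))$.
\end{lemma}

\begin{proof}
We enlarge $U$ and the list in stages. In each stage we declare some windows
\textit{settled}, after joining all their positions to $U$. A class is \textit{used} once it
contains a settled window.

\textit{Extension.}
Suppose $[\nu,i_0]$ is settled. We settle all $[\nu,i]$ with $i>i_0$, adding to $U$ no more
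positions than the number of newly used classes. Call $k\in H$ with $k>i_0$ \textit{old} if
$[\nu,k]$ is equivalent to a settled window or to some $[\nu,k']$ with $i_0<k'<k$.
Call $i\in H$ with $i>i_0$ \textit{fresh} if $[i,i+\ell)$ contains no old number.
Let $N$ be the union of the sets $[i,i+\ell)\cap H$ over all fresh $i$.
It consists of at most $|H|/\ell+1$ intervals, and its windows lie in distinct unused
classes. Add to $U$ the last position of each of these windows.

Each non-fresh $i$ lies in $(k-\ell,k]$ for an old $k$. A minimal subfamily of these
intervals covering all non-fresh $i$ has at most $2(|H|/\ell+1)$ members. For each member,
list a pair which shows that $k$ is old. If $i$ is not fresh, the last position of
$[\nu,i]$ is now linked to a position of a settled window, or to the last position of some
$[\nu,i']$ with $i_0<i'<i$. By induction on $i$, all these positions are joined to $U$.

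The same procedure works for $i<i_0$. A window equivalent to a settled one can be settled
by listing one pair. So it remains to start the process on a strand which meets no used
class.

\textit{Starting.}
We can always put a whole window into $U$. This is needed at most twice, and gives
$|U|\leq r+2\ell$. Suppose instead that $[\nu,i]\sim[\nu,i+q]$, with $q>0$ minimal.
List this pair, and put into $U$ the $q$ consecutive positions beginning with the first
position of $[\nu,i]$. This settles the $q$ inequivalent windows
$[\nu,i],\dots,[\nu,i+q-1]$, and (a) follows. In case (b) the strands share a class, so one
start is enough. Hence (b) also follows, unless neither strand repeats a class.

In that remaining case, let $m_2>0$ be minimal such that $[2,s+m_2]\sim[1,s+m_1]$ for some
$m_1$. Then $m_1>0$. The windows $[\nu,s],\dots,[\nu,s+m_\nu]$ $(\nu=1,2)$ represent
$m_1+m_2$ classes. Denote their positions by $u_\nu(k)$, $0\leq k<\ell+m_\nu$.
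The two pairs of end windows link
\[ u_1(k)\text{ with }u_2(k),\qquad u_1(m_1+k)\text{ with }u_2(m_2+k)\qquad(0\leq k<\ell). \]
From here on the situation is symmetric, so assume $m_1\leq m_2$.

If $m_2\geq\ell$ or $m_1=m_2$, let $U$ consist of all $u_1(k)$ and of the $u_2(k)$ with
$\ell\leq k<m_2$. Then $|U|=m_1+m_2+\max(0,\ell-m_2)$. Note that $m_1=m_2$ forces
$m_2=t-s$. If $m_1<m_2<\ell$, then every $u_2(k)$ is linked to the first strand, and
$u_1(k)$ is joined to $u_1(k-m_2+m_1)$ for $m_2\leq k<\ell$. So the $m_1+m_2$ positions
$u_1(k)$ with $k<m_2$ or $k\geq\ell$ suffice. This proves (b).

In all cases there are at most four extensions, together with at most two further
intervals and two further pairs. This gives the bound on the complexity.
\end{proof}

\section{Counting conditions and parameters}

We work in the setting of Theorem \ref{thm:quot}. On $X$ we use the pseudo-metrics
$\bar d_I(x,y):=\min_{g\in G}d_I(gx,y)$. They separate points because $G$ is compact.
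Fix $a<D/2$ and $p,w,\theta,\delta_*$ as in Definition \ref{def:A}.
The \textit{diameter on $I$} of a subset of $\tilde X$ means its $d_I$-diameter.
Covering an interval $I$ by blocks of length $p$, we get the following rule.

\medskip\noindent
(R) A set of diameter $\leq\delta\leq\delta_*$ on the $(p+w)$-neighborhood of $I$ splits
into at most $\theta^{-a(|I|+p)}$ sets of diameter $\leq\theta\delta$ on $I$.
\medskip

Fix $0<\gamma<1/4$ with
\begin{equation}\label{eq:gamma}
 D(1/2-2\gamma)>a(1+2\gamma).
\end{equation}
For a large integer $m$ we set
\[ \eta:=\theta^m,\quad h:=m^6,\quad W:=[-10h,10h),\quad \ell:=20h,\quad
   n:=\lceil \ell/\gamma\rceil. \]
The symbols $O$ and $o$ refer to $m\to\infty$, and they are uniform in the points of
$\tilde X$. We often use $m^{O(1)}=\eta^{-o(1)}$.

For a pair $z=(z_1,z_2)\in\tilde X^2$, we attach the point $T^tz_\nu$ to the position
$(\nu,t)$. Consider the $O(h)$ windows $[\nu,i]$ with $|i|\leq n$. For $j\geq1$, let
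$\sim_j$ be the equivalence relation on them generated by the condition
\[ \bar d_W(T^iz_\nu,T^{i'}z_{\nu'})\leq\eta^j . \]
We call its classes \textit{$j$-clusters}. They have $\bar d_W$-diameter $O(h\eta^j)$, and
they become finer as $j$ increases.

For an interval $H\subset[-n,n]$, form the graph whose vertices are the $j$-clusters, with
an edge between the clusters of $[1,i]$ and $[2,i]$ for each $i\in H$. Let $\rk_j(z,H)$ be
the number of edges in a spanning forest. It is at least half the number of vertices which
lie on an edge other than a loop.

Choosing the observable at random follows Sauer--Yorke--Casdagli \cite{SYC}. Taking a
maximum of randomly shifted distances is borrowed from Miller--Peng--Xu \cite{MPX}.

\begin{lemma}\label{lem:random}
Let $f_0:X\to\R^D$ be Lipschitz with respect to some fixed $\bar d_I$. For large $m$ there
are a random map $f:X\to\R^D$ and an event $\mathcal G$ of probability $1-o(1)$ with the
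following properties.

\noindent
(i) On $\mathcal G$, the map $f$ is $O(m)$-Lipschitz for $\bar d_W$, and
$|f-f_0|\leq2\eta$.

\noindent
(ii) Let $\Lambda=m^{O(1)}$. For any $z$, $H$ and $J\leq m$, the probability that
$\mathcal G$ holds and
\begin{equation}\label{eq:near}
 |f(T^iz_1)-f(T^iz_2)|\leq\Lambda\eta^J\quad\text{for all }i\in H
\end{equation}
is at most $\eta^{(D-o(1))\sum_{1\leq j<J}\rk_j(z,H)}$.
\end{lemma}

\begin{proof}
For $1\leq j\leq m$, take an $(\eta^j/4)$-dense set $N_j$ in $(X,\bar d_W)$. We can arrange
$\log|N_j|=O(m^8)$. Indeed, start from a product covering of mesh $\delta_*$ on an interval
of length $O(h)$, and apply (R) $O(m^2)$ times.

Let $g_y$ $(y\in N_j)$ be independent variables with distribution function $\exp(-e^{-t})$.
Set
\[ \varphi_j(x):=\frac1{5m^9}\max\left\{\eta^jg_y-16m^9\,\bar d_W(x,y)\ \middle|\
   y\in N_j,\ \bar d_W(x,y)\leq\eta^j/2\right\}. \]
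Let $f_j:X\to\R^D$ have independent copies of $\varphi_j$ as coordinates, independently
for different $j$. Put $f:=f_0+f_1+\dots+f_m$.

Let $\mathcal G$ be the event that all the variables $g_y$ lie in $[-m^9,m^9]$. Its
probability is $1-o(1)$. On $\mathcal G$, the nearest $y$ contributes at least
$-5m^9\eta^j$ to the maximum. A point $y$ at distance $>\eta^j/2$ would contribute less than
$-7m^9\eta^j$. So the restriction on $y$ can be dropped. Hence $\varphi_j$ is $4$-Lipschitz
and $|\varphi_j|\leq\eta^j$. This gives (i), with the sup-norm on $\R^D$.

The maximum of independent translates of $g_y$ is distributed as a translate of $g_y$, whose
density is $\leq1$. Hence $f_j(x)$ has density $\leq(5m^9\eta^{-j})^D$. The restrictions of
$f_j$ to different $j$-clusters involve disjoint sets of variables, so they are independent.

On $\mathcal G$, condition \eqref{eq:near} implies for each $j<J$ that the values of
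$f_0+\dots+f_j$ at $T^iz_1$ and $T^iz_2$ differ by at most $(\Lambda+4)\eta^{j+1}$.
Condition on $f_1,\dots,f_{j-1}$, and reveal $f_j$ cluster by cluster along a spanning
forest. Each edge reaches a new cluster, so its inequality has conditional probability at
most $(m^{O(1)}\eta)^D$. Multiplying over the edges and over $j$, we get (ii).
\end{proof}

We say that $z$ \textit{obeys} a sequence of schemes $S_1,\dots,S_J$ on $H$ if every pair
listed in $S_j$ lies in one $j$-cluster. We write $U_j$ for the set of positions of $S_j$.

\begin{lemma}\label{lem:count}
Let $J\leq m$, and let $S_1,\dots,S_J$ have complexity $\leq K=O(1)$. The set of pairs
obeying them can be covered by $\eta^{-E}$ sets of diameter $m^{O(1)}\eta^J$ at every
position, where
\[ E=(a+o(1))\sum_{j=1}^J(|U_j|+e)+K(\dim G+1)J^2,\qquad e=O(m^2). \]
If all $U_j$ lie in $\{1,2\}\times H$, we can take $e=Kp$.
\end{lemma}

\begin{proof}
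For each pair of windows listed in $S_j$, some element of a fixed $\eta^j$-net of $G$ moves
one window to within $O(h\eta^j)$ of the other. Divide the set according to these elements.
This gives at most $\eta^{-K(\dim G+1)J^2}$ pieces.

Chains of links can be taken of length $O(h)$, and $G$ acts isometrically. So there is
$N=m^{O(1)}$ with the following property. If a subset of one piece has diameter $\leq\delta$
on $U_j$, then it has diameter $\leq\delta+N\eta^j$ at every position.

Suppose first that all $U_j\subset\{1,2\}\times H$. Then their $(p+w)$-neighborhoods
consist of positions. Split each piece into $\exp O(|U_1|)$ sets of diameter
$\leq\delta_*/2$ on $U_1$. These have diameter $\leq\delta_*$ everywhere.
Now for $j=1,\dots,J$ in turn, apply (R) to the intervals of $U_j$, and do this $m$ times.
Each application multiplies the number of sets by at most $\theta^{-a(|U_j|+Kp)}$. It
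replaces the diameter bound $\delta$, valid at all positions, by $\theta\delta+N\eta^j$.
In particular the bound stays $\leq\delta_*$. If $\Delta_j$ is the bound after stage $j$,
then
\[ \Delta_j\leq\eta\Delta_{j-1}+\frac{N\eta^j}{1-\theta},\qquad\text{so}\qquad
   \Delta_J\leq\left(1+\frac{JN}{1-\theta}\right)\eta^J. \]

In general, attach an interval of length $mJ(p+w)=O(m^2)$ to both ends of both strands, and
include these four intervals in the initial splitting. At each of the $mJ$ steps, shorten
them by $p+w$ and apply (R) to them as well as to $U_j$. The required neighborhoods then
always lie in the range controlled by the previous step.
\end{proof}

\section{Proof of the embedding theorem}

Fix an integer $r_0$ such that
\begin{equation}\label{eq:r0}
 40apJ+40(\dim G+1)J^2\leq\gamma a r_0(1+\gamma)^{J-2}\quad\text{for all }J\geq2.
\end{equation}
Let $I_0=[-\ell_0,\ell_0]$ and $\varepsilon>0$ be independent of $m$. We call $z=(z_1,z_2)$
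\textit{admissible} if $\bar d_{I_0}(z_1,z_2)\geq\varepsilon$ and, for at least one $\nu$,
\begin{equation}\label{eq:aper}
 \bar d_{I_0}(z_\nu,T^qz_\nu)\geq\varepsilon\qquad(1\leq q\leq r_0).
\end{equation}

\begin{proposition}\label{prop:witness}
Let $m$ be large. For each admissible $z$ there are an interval $H\subset[-n,n]$, an integer
$2\leq J\leq m$, schemes $S_1,\dots,S_J$ of complexity $O(1)$ obeyed by $z$, and an integer
$\Sigma$ with $J/2\leq\Sigma\leq m^{O(1)}$, such that
\begin{equation}\label{eq:witness}
 \sum_{1\leq j<J}\rk_j(z,H)\geq(1/2-2\gamma)\Sigma,\qquad E\leq(a+o(1))(1+2\gamma)\Sigma.
\end{equation}
Here $E$ is the exponent in Lemma \ref{lem:count}.
\end{proposition}

\begin{proof}
Clusters have diameter $<\varepsilon$. So $[1,i]\not\sim_j[2,i]$ whenever
$i+W\supset I_0$. This holds for $\ell-2\ell_0$ consecutive values of $i$, including all
$i\in[0,h]$.

Once $H$ is chosen, let $r_j$ be the number of $j$-clusters containing a window $[\nu,i]$
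with $i\in H$. Put $\Sigma_J:=r_1+\dots+r_{J-1}$. If $H\subset[0,h]$, there are no loops,
and $\rk_j(z,H)\geq r_j/2$. Set $J_1:=\lceil\sqrt m\rceil$. We distinguish three cases.

\textit{Case 1: the windows with $i\in[0,h]$ meet at most $m^3$ of the $J_1$-clusters.}
Since $h=(m^3)^2$, there are $s<t$ in $[0,h]$ with $[\nu,s]\sim_{J_1}[\nu,t]$ for both
$\nu$. Take $H:=[s,t]$. On the strand satisfying \eqref{eq:aper}, two windows at different
times in $[0,h]$ at most $r_0$ apart lie in different $1$-clusters. Hence $t-s>r_0$ and
$r_1\geq r_0$.

Let $J\geq2$ be the least integer with $r_J\leq\gamma\Sigma_J$, and put $\Sigma:=\Sigma_J$.
Up to that point $\Sigma_j$ grows by a factor $>1+\gamma$ at each step, while $r_j=O(h)$.
So $J$ exists, $J=O(\log m)\leq J_1$, and $\Sigma\geq r_0(1+\gamma)^{J-2}$.

For $j\leq J$, Lemma \ref{lem:word}(a) applied to $\sim_j$ gives a scheme of complexity
$\leq20$ with $|U_j|\leq r_j$. Add the two pairs $[\nu,s],[\nu,t]$ to its list. They join
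each position to the position in $[s,t)$ congruent to it modulo $t-s$. So we may reduce
$U_j$ modulo $t-s$ into $\{1,2\}\times H$, and the complexity becomes at most $40$.
We have $\sum_{j\leq J}|U_j|\leq(1+\gamma)\Sigma$. Lemma \ref{lem:count} with $e=40p$ and
\eqref{eq:r0} now give \eqref{eq:witness}.

\textit{Case 2: Case 1 fails, and each strand has two windows with times in $[0,h]$ lying in
one $2J_1$-cluster.}
Take $H:=[0,h]$. The same growth argument gives $J\in(J_1,2J_1]$ with
$r_J\leq\gamma\Sigma_J$. Put $\Sigma:=\Sigma_J\geq r_{J_1}>m^3$.
Lemma \ref{lem:word}(a) gives schemes with $|U_j|\leq r_j$. The remaining terms of $E$ are
$O(m^2J)=o(\Sigma)$, and \eqref{eq:witness} follows.

\textit{Case 3: on some strand the windows with times in $[0,h]$ lie in distinct
$2J_1$-clusters.}
Let $M:=\lceil1/\gamma\rceil$. The total number of $j$-clusters is non-decreasing in $j$
and is $O(h)$. So there is $j_0=2J_1M^k$ with $k=O(1)$ such that this number increases by at
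most $\gamma h$ between $j_0$ and $J:=Mj_0$. We have $J=O(\sqrt m)\leq m$.

Let $I\subset[-n,n]$ be the maximal interval containing $0$ on which
$[1,i]\not\sim_J[2,i]$. If $I$ contains $n$ or $-n$, take $H:=I$. Otherwise let $H$ be $I$
together with its two neighboring integers. In both cases $r:=r_J>h$.
We claim that Lemma \ref{lem:word} gives a scheme for $\sim_J$ with
\[ |U|\leq(1+2\gamma)r. \]
In the first case, either (a) applies, or $r\geq|H|\geq n$ and hence $2\ell\leq2\gamma r$.
In the second case, (b) gives $|U|\leq r+2\ell_0$. This proves the claim.

Use this scheme for all of $S_1,\dots,S_J$, and put $\Sigma:=Jr$. Since $r>m^6$, the bound
on $E$ follows. At level $J$ there are at most two loops, so $\rk_J\geq r/2-1$. Merging two
vertices lowers the number of edges of a spanning forest by at most one. Therefore
\[ \rk_j(z,H)\geq r/2-1-\gamma h\qquad(j_0\leq j<J). \]
There are at least $(1-\gamma)J$ such $j$. This gives the first inequality in
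\eqref{eq:witness}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
The complement of the diagonal in $X\times X$ is a countable union of compact sets of the
form $\mathcal K=\{\bar d_{I_1}\geq\varepsilon_1\}$. The maps $f$ for which $I_f$ separates
all pairs in $\mathcal K$ form an open set. It is enough to show that this set is dense.

We use the theorem of Gutman \cite{G1}: for a finite dimensional system satisfying
\eqref{eq:per}, $I_f$ is an embedding for a comeager set of $f$. Apply it to
$P:=\bigcup_{k\leq r_0}P_k(X)$, and use Tietze's theorem. We can thus approximate a given
map by a map $f_0$ such that $I_{f_0}$ separates the pairs in $\mathcal K\cap(P\times P)$.
This is an open condition. By the Stone--Weierstrass theorem, we may assume that $f_0$ is
Lipschitz for some $\bar d_I$ and takes values in $(0,1)^D$.

By compactness there are $\tau>0$ and an open set $\mathcal O\supset P$ with the following
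property. If $|f-f_0|\leq\tau$, then $f$ takes values in $[0,1]^D$ and $I_f$ separates the
pairs in $\mathcal K\cap(\mathcal O\times\mathcal O)$. The compact set
$X\setminus\mathcal O$ has no point of period $\leq r_0$. So we can choose $I_0$ and
$\varepsilon$ such that the lifts of all other pairs in $\mathcal K$ are admissible.

Take $m$ large and $f$ as in Lemma \ref{lem:random}. To each admissible pair assign a
\textit{type} $(H,J,S_1,\dots,S_J,\Sigma)$ by Proposition \ref{prop:witness}. For a given
$J$ there are $m^{O(J)}$ types. Cover the pairs of each type by Lemma \ref{lem:count}, and
select one pair of that type from each covering set containing one.

Suppose that $\mathcal G$ holds and that $I_f$ fails to separate an admissible pair. By the
Lipschitz bound, one of the selected pairs satisfies \eqref{eq:near}, with a uniform
$\Lambda=m^{O(1)}$. By Lemma \ref{lem:random}, \eqref{eq:witness} and \eqref{eq:gamma}, the
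probability of this for a given type is at most
\[ \eta^{-E}\,\eta^{(D-o(1))(1/2-2\gamma)\Sigma}\leq\eta^{c\Sigma}\leq\eta^{cJ/2}, \]
where $c>0$ is independent of $m$. Finally
$\sum_{J\geq2}m^{O(J)}\eta^{cJ/2}\to0$. So with positive probability $f$ is continuous,
$|f-f_0|\leq2\eta\leq\tau$, and $I_f$ separates all pairs in $\mathcal K$.
\end{proof}

\section{The moduli space of ASD connections}

We fix $\kappa$ and write $\M:=\M_\kappa$, $\rho:=\rho(\kappa)$. The letter $C$ and the
symbol $O$ now denote constants depending only on $\kappa$. By Uhlenbeck's theorem (see
\cite{DK}), each $[A]\in\M$ has, on every slab of length $2$, a gauge in which all derivatives
of the connection matrix are bounded independently of $A$. We call this a
\textit{bounded gauge}. Hence interior elliptic estimates for $D_A:=d_A^*+d_A^+$ hold with
uniform constants.

\subsection{Framed connections}
Fix $q_0\in S^3$ and put $\Xi:=\R\times\{q_0\}$. Consider the connection matrices which
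represent points of $\M$ and whose pull-back to $\Xi$ vanishes. Let $\tilde\M$ be their
quotient by the gauge transformations equal to $1$ on $\Xi$, with the topology of $C^\infty$
convergence on compact sets. It is again a compact dynamical system. The constant gauge
transformations act on it, and $\tilde\M/SU(2)=\M$. Define
\[ d(A,B):=\inf_g\|g(B)-A\|_{L^\infty(Y_{[-1,1]})}, \]
where $g$ runs over the gauge transformations on this slab which equal $1$ on $\Xi$.

Bounded gauges can be chosen to agree with the given frame along $\Xi$. So $d$ satisfies the
two conditions on the group action in Theorem \ref{thm:quot}.

\begin{lemma}\label{lem:patch}
Let $I$ be an interval with integer endpoints. Suppose $d_I(A,B)\leq\delta$, where
$\delta>0$ is smaller than a constant. Then there is a gauge transformation $g$ on $Y_I$,
equal to $1$ on $\Xi$, with $|g(B)-A|\leq C\delta$. In particular $d$ is generating.
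\end{lemma}

\begin{proof}
Regard $SU(2)$ as the unit quaternions. The formula $\nabla g:=dg+Ag-gB$ defines a metric
connection on quaternion-valued functions, and $\nabla g=(A-g(B))g$ when $|g|=1$.
For each integer $i\in I$, take $g_i$ on $Y_{[i-1,i+1]}$ with $|\nabla g_i|\leq C\delta$.
The difference $g_i-g_{i+1}$ vanishes on $\Xi$, so it is $O(\delta)$ on the overlap.
Patch the $g_i$ by a partition of unity and divide by the norm. This gives $g$.

If all $d_I(A,B)$ vanish, let $\delta\to0$. We obtain a parallel $g$ equal to $1$ on $\Xi$,
so $A=B$ in $\tilde\M$.
\end{proof}

\subsection{The linearized equation}
Let $p$ be large, $w:=\lceil\sqrt p\rceil$ and $I:=[-w,p+w-1]$. As in \cite{MT,T}, we cut
off the connection and apply the index theorem. Unmarked norms are $L^2$-norms.

\begin{lemma}\label{lem:linear}
For each $R\geq1$ there are $C_R,\mu>0$ such that the following holds for large $p$ and all
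$[A]\in\M$. There are a Euclidean space $V$ with
\[ \dim V\leq(8\rho+C/R+o(1))p\qquad(p\to\infty) \]
and a linear map $b\mapsto v(b)\in V$, defined on smooth $su(2)$-valued $1$-forms on $Y_I$,
such that $|v(b)|\leq C_R(\|b\|+\|D_Ab\|)$ and
\[ \|b\|_{L^2(Y_{[-2,p+1]})}\leq|v(b)|+C_Re^{-\mu w}\|b\|+C_R\|D_Ab\|. \]
\end{lemma}

\begin{proof}
On the two unit slabs adjacent to $Y_I$, cut off $A$ in bounded gauges. Then identify the
two ends. We get a connection $A'$ over $S^1\times S^3$, equal to $A$ outside a collar of
length $2$, and with bounded curvature. Put $\mathcal D:=D_{A'}$. By the index formula
\cite{AHS} and \eqref{eq:rho},
\[ \operatorname{ind}\mathcal D=8c_2-3(1-b_1+b^+)=8c_2\leq(8\rho+o(1))p. \]
The metric is conformally flat with positive scalar curvature, and $F_{A'}^+$ is supported
in the collar. So the Weitzenb\"ock formula gives
\[ \|\mathcal D^*\phi\|^2\geq\tfrac12\|\nabla_{A'}\phi\|^2
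   -C_0\|\phi\|^2_{L^2(\mathrm{collar})}. \]

Divide $Y_I$ into slabs of length between $R$ and $2R$. On each slab take the Neumann
eigensections of $\nabla_{A'}^*\nabla_{A'}$ with eigenvalue $\leq R^{-2}$. On the collar take
those with eigenvalue $\leq2C_0+2$. The relevant bundle has rank $12$. By semigroup
domination \cite{HSU}, its Neumann heat trace is at most $12$ times the scalar one. Using the
times $R^2$ and $1$ respectively, we see that each piece contributes at most $C$ sections.

Let $\mathcal E$ be the span of these sections, extended by zero, and let $\Pi$ be the
orthogonal projection onto it. Then $\dim\mathcal E\leq Cp/R+C$, and
\[ Q:=\mathcal D\mathcal D^*+(C_0+1)\Pi\geq\frac1{2R^2}. \]
In particular $\operatorname{im}\mathcal D+\mathcal E=L^2$. So
$V:=\mathcal D^{-1}(\mathcal E)$ has dimension
$\operatorname{ind}\mathcal D+\dim\mathcal E$. We give it the $L^2$-norm.

Take a cut-off function $\chi$ supported in $I$ and equal to $1$ at distance $\geq1$ from its
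ends. Put
\[ v(b):=\chi b-\mathcal D^*Q^{-1}\mathcal D(\chi b). \]
Then $\mathcal Dv(b)=(C_0+1)\Pi Q^{-1}\mathcal D(\chi b)\in\mathcal E$. Since
$\|\mathcal D^*Q^{-1}\|\leq\sqrt2R$, the first estimate follows.

For the second, let $Q\phi=s$, and let $\psi$ be the distance in the $S^1$-direction to the
support of $s$. Conjugation by $e^{\mu\psi}$ changes $\mathcal D^*$ by $O(\mu)$ and $\Pi$ by
$O(\mu R)$. For small $\mu=\mu(R)$, pairing the equation with $e^{2\mu\psi}\phi$ therefore
gives $\|e^{\mu\psi}\mathcal D^*\phi\|\leq C_R\|s\|$. Now write
$\mathcal D(\chi b)=\chi D_Ab+[\mathcal D,\chi]b$. The last term is supported at distance
$\geq w-3$ from $Y_{[-2,p+1]}$, and the estimate follows.
\end{proof}

\subsection{The bound by energy density}
\begin{proposition}\label{prop:ASD}
$\dim_A(\tilde\M,d)\leq8\rho$.
\end{proposition}

\begin{proof}
Fix $R$ and $k\geq3$. We take $p$ large, and then $\delta_*$ small depending on $p$.
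Let $\mathcal S\subset\tilde\M$ have $d_I$-diameter $\leq\delta\leq\delta_*$, and fix
$A\in\mathcal S$. By Lemma \ref{lem:patch}, each $B\in\mathcal S$ is represented on $Y_I$ by
$A+\alpha_B$. Here $|\alpha_B|\leq C\delta$, and the pull-back of $\alpha_B$ to $\Xi$
vanishes. The ASD equation gives $|d_A^+\alpha_B|\leq C\delta^2$.

Let $\alpha$ be one of the forms $\alpha_B$, or a difference of two of them. Solving a
Dirichlet problem, we write, linearly in $\alpha$,
\[ \alpha=d_A\xi+b,\qquad \xi|_{\partial Y_I}=0,\qquad d_A^*b=0. \]
Then $\|b\|,\|d_A\xi\|\leq\|\alpha\|\leq C\sqrt p\,\delta$. The inequalities of Kato and
Poincar\'e give $\|\xi\|\leq Cp\|\alpha\|$. Since $F_A^+=0$, we have $D_Ab=d_A^+\alpha$.
Interior estimates then give
\begin{equation}\label{eq:interior}
 \sup_{Y_{[-1,p]}}|b|\leq C\|b\|_{L^2(Y_{[-2,p+1]})}+C\delta^2 .
\end{equation}
It follows that $|d_A\xi|$ and $|\xi|$ are at most $Cp^2\delta$ on $Y_{[-1,p]}$.

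Set $\Psi(\alpha):=(v(b),\xi(0,q_0))\in V\oplus su(2)$. We have
$|\Psi(\alpha_B)|\leq C_Rp^2\delta$, after enlarging $C_R$. So $\mathcal S$ splits into at
most $p^{(k+3)(\dim V+3)}$ sets on which $\Psi(\alpha_B)$ varies by at most $p^{-k}\delta$.

Let $B,B'$ lie in one of these sets, and take $\alpha=\alpha_B-\alpha_{B'}$.
Lemma \ref{lem:linear} and \eqref{eq:interior} give $|b|\leq Cp^{-k}\delta$ on $Y_{[-1,p]}$.
Along $\Xi$ we have $\partial_t\xi=-b(\partial_t)$. Hence
$|\xi(t,q_0)|\leq Cp^{1-k}\delta$ for $-1\leq t\leq p$.

Fix $0\leq i<p$ and work in a bounded gauge for $A$ on $Y_{[i-1,i+1]}$. Put
$\xi_0(t,q):=\xi(t,q_0)$, so that $|d_A\xi_0|\leq Cp^{1-k}\delta$. The gauge transformation
$g:=\exp(\xi-\xi_0)$ equals $1$ on $\Xi$, and
\[ g(A+\alpha_B)-(A+\alpha_{B'})=b+d_A\xi_0+O(p^4\delta^2). \]
Thus $d_{[0,p)}(B,B')\leq p^{2-k}\delta$. Definition \ref{def:A} with $\theta=p^{2-k}$ gives
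\[ \dim_A(\tilde\M,d)\leq\frac{k+3}{k-2}\left(8\rho+\frac CR+o(1)\right). \]
Let $p$, and then $k$ and $R$, tend to infinity.
\end{proof}

\subsection{Periodic connections}
\begin{lemma}\label{lem:periodic}
$\dim P_k(\M)\leq8\rho k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
A point of $P_k(\M)$ is the pull-back of an ASD $SU(2)$-connection over
$(\R/k\Z)\times S^3$. Its Chern number satisfies $c_2\leq\rho k$ by \eqref{eq:rho}.
If $c_2=0$, we get the single flat point of $\M$.

If $c_2>0$, the connection is irreducible, because the base has $b_2=0$. The base is
conformally flat with positive scalar curvature. By Atiyah--Hitchin--Singer
\cite[Theorem 6.1]{AHS}, these connections form a smooth manifold of dimension $8c_2$. It is
covered by countably many smooth families of connections. On each compact part of such a
family, the pull-back map is Lipschitz for the compatible metric
\[ \sum_{j\geq1}2^{-j}\min\Bigl(1,\inf_g\|g(B)-A\|_{L^\infty(Y_{[-j,j]})}\Bigr) \]
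on $\M$. So $P_k(\M)$ has Hausdorff dimension $\leq8\rho k$. The covering dimension does not
exceed the Hausdorff dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ASD}]
We have $8\rho<D/2$. Proposition \ref{prop:ASD} gives $\dim_A(\tilde\M,d)<D/2$, and
Lemma \ref{lem:periodic} gives \eqref{eq:per}. So Theorem \ref{thm:quot} applies to
$\M=\tilde\M/SU(2)$. The last assertion follows from the formula
$\dim(\M_\kappa:\Z)=8\rho(\kappa)$ of \cite{T}, valid outside a countable set of $\kappa$.
\end{proof}

\end{document}
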